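\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{subsection}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathrm A}
\newcommand{\B}{\mathrm B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grade}{grade}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
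\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\begin{document}

\title[Duality for $q$-Schur algebras of arbitrary type]{On the duality theory of $q$-Schur algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outside type A, the $q$-Schur algebra of a finite Coxeter group is in general not quasi-hereditary. We prove that it is nevertheless Auslander--Gorenstein, for every finite Coxeter group, every field and all nonzero parameters. It carries a self-dual tilting bimodule whose derived tensor square gives the Serre functor. Its self-injective dimension, its dominant dimension and the exact degree of faithfulness of its Schur functor are computed from Poincar\'e polynomials. This carries theorems of Donkin, Totaro, Krause, Fang--Koenig and Hemmer--Nakano from type A to all types. It applies to the type B algebras of Lai--Nakano--Xiang, in the range where they have a Schur functor, with no invertibility condition. The method also shows that $(Q,q)$-Schur algebras are Auslander regular, that Schur superalgebras of large rank are Auslander--Gorenstein, and that the $q$-Schur algebras of affine Weyl groups are Gorenstein.
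\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================
\subsection{}\label{sec:A}
The $q$-Schur algebra $S^\A_q(n,d)$ is the centralizer of the Hecke algebra of the symmetric group $\Sigma_d$ on tensor space. Its homological algebra is understood in detail. Fix a field $K$ of characteristic $p\ge 0$. Let $\ell$ be the least positive integer with $1+q^2+\dots+q^{2\ell-2}=0$, and put $\ell=\infty$ if there is none. Let $\sigma(d)$ be the least number of parts in a partition of $d$ whose parts lie in $\{1,\ell,\ell p,\ell p^2,\dots\}$, where terms that are not positive integers are discarded. For $n\ge d\ge\ell$ the following facts are known.
\begin{itemize}
\item The global dimension is $2(d-\sigma(d))$ \cite{To97,Do98}.
\item The algebra is its own Ringel dual \cite{Do98}, and for $q=1$ the square of Ringel duality is the Serre functor \cite{Kr13}.
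\item The dominant dimension is $2(\ell-1)$ \cite{FK11,FM19}.
\item The Schur functor preserves $\Ext^i$ between modules with Weyl filtrations for $i\le \ell-3$ \cite{HN04,FK11,FM19}.
\end{itemize}
The proofs rest on highest weight theory or on polynomial functors.

The definition of the algebra makes sense for any finite Coxeter system $(W,S)$: one takes the endomorphisms of a sum of $q$-permutation modules \cite{DPS98,LW22}. Highest weight theory, however, is lost. In type B, Lai, Nakano and Xiang \cite{LNX} reduce the algebra $S^\B_{Q,q}(n,d)$ to type A under the condition
\[
f^\B_d(Q,q)=\prod_{i=1-d}^{d-1}(Q^{-2}+q^{2i})\ne 0,
\]
and deduce that it is then a quasi-hereditary cover of the Hecke algebra for large $n$. Munasinghe and Webster \cite{MW23} show that the algebra is always cellular, and determine for large $n$ the parameters at which quasi-heredity fails. At those parameters the global dimension is infinite \cite{KX99}. For general $W$, Du, Parshall and Scott \cite{DPS22} meet the same difficulty by passing to a larger algebra.

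\subsection{}\label{sec:main}
We show that the four facts above have exact counterparts for the original algebras, in every type and at all parameters.

Let $\cH$ be the Hecke algebra of $(W,S)$ over $K$, with relations $(T_s-u_s)(T_s+1)=0$ and arbitrary $u_s\in K^\times$, constant on conjugacy classes. For $I\subseteq S$ let $M_I$ be the module induced from the trivial module of the parabolic subalgebra $\cH_I$. For $J\subseteq I$ let $[I:J]\in K$ be the quotient of the Poincar\'e polynomials of $W_I$ and $W_J$, evaluated at the parameters. We call $I$ \emph{cuspidal} if $[I:J]=0$ for all $J\subsetneq I$.

Let $\cF$ be a nonempty family of subsets of $S$ that is closed under taking subsets; the main case is the family of all subsets. Let $M$ be a finite direct sum of the modules $M_I$, $I\in\cF$, each occurring at least once. Put $\cS=\End_\cH(M)$ and
\begin{equation}\label{eq:rhom}
\rho=\max\{|I| : I\in\cF \text{ cuspidal}\},\qquad
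m=\min\{|I| : I\in\cF,\ [I:\emptyset]=0\},
\end{equation}
with $\min\emptyset=\infty$.

\begin{thm}\label{thm:main}
For every finite Coxeter group, every field and all nonzero parameters, the following hold.
\begin{enumerate}[(a)]
\item $\cS$ is Auslander--Gorenstein. The grade of a nonzero module is twice the least $|I|$ for which its weight space at $M_I$ is nonzero.
\item The self-injective dimension and the finitistic dimension of $\cS$ equal $2\rho$. Its dominant dimension equals $2m$.
\item The bimodule
\[
\TT=\End_K(M)\Big/\sum_{s\in S}\End_{\cH_{\{s\}}}(M)
\]
is a self-dual tilting module of projective dimension $\rho$. One has $\End_\cS(\TT)\cong\cS$, and $\TT\otimes^{L}_\cS\TT\cong\Hom_K(\cS,K)$ in the derived category of bimodules.
\item On the modules $F$ with $\Ext^{>0}_\cS(F,\TT)=0$, the Schur functor preserves $\Ext^i$ for $i\le m-2$. If $m<\infty$, this fails for $i=m-1$.
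\end{enumerate}
\end{thm}

In type A one has $\rho=d-\sigma(d)$ and $m=\ell-1$, and for $q=1$ the bimodule $\TT$ is $\bigwedge^d\End(K^n)$. So (b)--(d) recover the list in \S\ref{sec:A}. We know of no earlier proof of (a), even for the classical Schur algebra.

The theorem applies to $S^\B_{Q,q}(n,d)$ whenever $\lfloor n/2\rfloor\ge d$, whether or not $f^\B_d$ vanishes. Section~\ref{sec:B} makes the formulas explicit, and shows that the hypothesis on $n$ cannot simply be dropped. Section~\ref{sec:var} treats cyclotomic Schur algebras of level two, Schur superalgebras and infinite Coxeter groups. For infinite groups we prove that the self-injective dimension is finite, but we do not prove the Auslander condition.

\subsection{}
Our tool is the two-sided $q$-analogue of the Coxeter complex of Linckelmann and Schroll \cite{LS05}. It is the Hecke algebra form of the Alvis--Curtis complex of Cabanes and Rickard \cite{CR01}. That it commutes with induction up to homotopy, and is invertible up to homotopy, goes back to Okuyama; see Cabanes \cite{Ca09}. We reprove the part that we need in \S\ref{sec:cox}.

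The new point is that applying this complex \emph{twice} yields projective resolutions of the injective $\cS$-modules (Theorem~\ref{thm:dual}). When all $u_s=1$ there is a geometric reason. The iterated complex then computes the compactly supported cohomology of the quotient of the complexified reflection representation by $W$, and this quotient is an affine space by Chevalley's theorem. The underlying cell complex appears in \cite{Pe18}. Our proof is algebraic and involves no case analysis.

The shape of the result was suggested by \cite{Kr13}, and by the Auslander regularity of the BGG category $\mathcal O$ \cite{KSX01}. For even $n$ the algebras $S^\B_{Q,q}(n,d)$ are the slim cyclotomic Schur algebras of level two \cite{DDY18}. For large odd $n$ their modules are the two-parameter polynomial functors of \cite{BK19}.

%=============================================
\section{Hecke algebras and permutation modules}
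%=============================================
\subsection{Hecke algebras}
Until \S\ref{sec:inf}, the group $W$ is finite and all modules are finite-dimensional. Modules for Hecke algebras are left modules, and $(-)^*$ is the linear dual. We write $l(w)$ for the length, $w_I$ for the longest element of $W_I$, and $w_0=w_S$. The trivial module $\one$ is given by $T_w\mapsto u_w$, where $u_w$ is the product of the $u_s$ over a reduced word. Let $W^I$ and ${}^JW^I$ be the sets of shortest representatives for $W/W_I$ and $W_J\backslash W/W_I$. Induction from $\cH_J$ to $\cH_I$ is denoted by $\Ind_J^I$, and $\Ind_J=\Ind_J^S$.

Suppose that $w\in W^L$ and $wLw^{-1}\subseteq S$. Then $T_wT_t=T_{wtw^{-1}}T_w$ for $t\in L$. For an $\cH_L$-module $N$, we write ${}^wN$ for the $\cH_{wLw^{-1}}$-module on which $T_{wtw^{-1}}$ acts as $T_t$. It satisfies $\Ind_{wLw^{-1}}{}^wN\cong\Ind_LN$.

We use the following standard facts (see \cite[Chapters 2, 7--9]{GP00}).
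\begin{enumerate}
\item[(H1)] The algebra $\cH$ is symmetric, with dual bases $T_w$ and $T_w^\vee=u_w^{-1}T_{w^{-1}}$. Hence $\Hom_\cH(X,Z)\cong\Hom_\cH(Z,X)^*$, naturally in $X$ and in the projective module $Z$. Moreover $\cH$ is free over $\cH_I$, and $\Ind_I\cong\Hom_{\cH_I}(\cH,-)$ is both left and right adjoint to $\Res_I$.
\item[(H2)] One has $\cH=\bigoplus_{w\in{}^JW^I}\cH_JT_w\cH_I$. With $L=I\cap w^{-1}Jw$, there is an isomorphism of bimodules
\[
\cH\otimes_{\cH_L}\cH_I\to\cH\otimes_{\cH_J}\cH_JT_w\cH_I,\qquad h\otimes h'\mapsto hT_w^{-1}\otimes T_wh',
\]
and $\Res_J\Ind_IN\cong\bigoplus_w\Ind^J_{wLw^{-1}}{}^w(\Res_LN)$ naturally in $N$.
\item[(H3)] The anti-automorphism $T_w\mapsto T_{w^{-1}}$ makes $X^*$ into a left module $X^\circ$. The duality $X\mapsto X^\circ$ commutes with restriction and induction.
\item[(H4)] The assignment $T_s\mapsto-u_sT_s^{-1}$ defines an involutive automorphism $\theta$, and $\theta(T_w^\vee)=(-1)^{l(w)}T_w^{-1}$. We write ${}^\theta X$ for the twist of $X$ by $\theta$.
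\end{enumerate}

\subsection{Systems of sources}
The following language lets us treat several kinds of Schur algebra at once.

\begin{Def}
A \emph{system} $\cN$ assigns to each $I\subseteq S$ a finite set $\cN_I$ of nonzero self-dual $\cH_I$-modules, with $\cN_\emptyset$ nonempty, subject to one condition. If $N\in\cN_I$, $L\subseteq I$, $w\in W^L$ and $wLw^{-1}\subseteq S$, then ${}^w(\Res_LN)$ is isomorphic to a direct sum of members of $\cN_{wLw^{-1}}$.
\end{Def}

Given a system, let $M$ be a finite direct sum of the modules $\Ind_IN$, $N\in\cN_I$, in which each isomorphism type occurs. Then $M^\circ\cong M$. Put
\[
\cS=\End_\cH(M),\qquad \cP=\add M,\qquad \cP_j=\add\{\Ind_IN : N\in\cN_I,\ |I|\le j\}.
\]
Thus $\cP_0$ consists of the projective $\cH$-modules, and each $\cP_j$ is stable under $X\mapsto X^\circ$. By (H2),
\begin{equation}\label{eq:stable}
\Ind_J\Res_J\cP_j\subseteq\cP_{\min(j,|J|)}.
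\end{equation}
Let $\rho(\cN)$ be the least $j$ with $\cP_j=\cP$. Let $m(\cN)$ be the least $j$ with $\cP_j\ne\cP_0$, or $\infty$ if there is none.

The \emph{trivial system} of a family $\cF$ has $\cN_I=\{\one\}$ if $I$ is conjugate to a member of $\cF$, and $\cN_I=\emptyset$ otherwise. It gives the algebra of \S\ref{sec:main}.

\subsection{Modules and ranks}
We identify right $\cS$-modules with contravariant linear functors $F$ from $\cP$ to vector spaces. The module is $F(M)$, and $F(X)$ is its weight space at a summand $X$ of $M$. The projective and the injective modules are
\[
P_Y=\Hom_\cH(-,Y),\qquad E_Y=\Hom_\cH(Y,-)^*\qquad(Y\in\cP).
\]
The \emph{rank} $\rk F$ is the least $j$ such that $F$ does not vanish on $\cP_j$, and $\rk0=\infty$. If $Y$ is indecomposable, the simple top of $P_Y$ is the socle of $E_Y$, and it is nonzero on $X$ exactly when $Y$ is a summand of $X$. Its rank is therefore the least $j$ with $Y\in\cP_j$. So $\rho(\cN)$ is the largest rank of a simple module, and $m(\cN)$ is the smallest positive one.

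The formula $F^\circledast(X)=F(X^\circ)^*$ defines a duality on right $\cS$-modules. It preserves ranks, and $P_Y^\circledast\cong E_{Y^\circ}$. Left modules are covariant functors on $\cP$, and composing with $X\mapsto X^\circ$ turns them into right modules of the same rank. Statements about right modules thus carry over to left modules.

\subsection{Cuspidal subsets}
Note that $[I:J]=\sum_{w\in W_I\cap W^J}u_w$, and that $[I:L]=[I:J][J:L]$ for $L\subseteq J\subseteq I$.

\begin{lem}\label{lem:cusp}
For the trivial system of $\cF$, the numbers $\rho(\cN)$ and $m(\cN)$ are the numbers $\rho$ and $m$ of \eqref{eq:rhom}.
\end{lem}
\begin{proof}
By (H1), the spaces of $\cH_I$-maps $\one\to\Ind_J^I\one$ and $\Ind_J^I\one\to\one$ are one-dimensional. They are spanned by $1\mapsto\sum_{w\in W_I\cap W^J}T_w\otimes1$ and by $T_w\otimes1\mapsto u_w$, whose composite is $[I:J]$. So $\one$ is a summand of $\Ind_J^I\one$ if and only if $[I:J]\ne0$.

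Let $\emptyset\neq I\in\cF$. If $I$ is not cuspidal, it follows that $M_I\in\cP_{|I|-1}$. Conversely, suppose that $M_I\in\cP_{|I|-1}$. The module $\one$ is a summand of $\Res_IM_I$. By (H2) and the Krull--Schmidt theorem, it is a summand of $\Ind_J^I\one$ for some $J\subsetneq I$, so $I$ is not cuspidal.

Hence, for $j\ge1$, we have $\cP_j\ne\cP_{j-1}$ exactly when $\cF$ has a cuspidal member of size $j$. Finally, a nonempty cuspidal set has $[I:\emptyset]=0$, and a minimal set with $[I:\emptyset]=0$ is cuspidal.
\end{proof}

%=============================================
\section{The Duality Theorem}
%=============================================
\subsection{The statement}
Fix a total order on $S$. Let $C$ be the cochain complex of bimodules with
\[
C^j=\bigoplus_{|J|=j}\cH\otimes_{\cH_J}\cH .
\]
The component of its differential from $J$ to $J\sqcup\{s\}$ is the natural surjection times $(-1)^{|\{t\in J\,:\,t<s\}|}$. For an $\cH$-module or a bounded complex $Y$, put $\DD Y=\Hom_\cH(C,Y)$, graded homologically. Let $C_I$ and $\DD_I$ be the same objects for $W_I$. For modules $X$ and $Y$ we have
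\begin{equation}\label{eq:terms}
(\DD Y)_j=\bigoplus_{|J|=j}\Hom_{\cH_J}(\cH,Y)\cong\bigoplus_{|J|=j}\Ind_J\Res_JY,\qquad
\Hom_\cH(X,\DD Y)_j=\bigoplus_{|J|=j}\Hom_{\cH_J}(X,Y).
\end{equation}
In the second complex the differentials are signed inclusions of subspaces of $\Hom_K(X,Y)$. Its homology in degree $0$ is
\[
\TT_Y(X):=\Hom_K(X,Y)\Big/\sum_{s\in S}\Hom_{\cH_{\{s\}}}(X,Y).
\]

\begin{Def}
Let $r\in\{1,2\}$. A system is \emph{$r$-acyclic} if $\Hom_{\cH_I}(N',\DD_I^rN)$ has no homology in positive degrees, for all $I\subseteq S$ and $N,N'\in\cN_I$. It is \emph{acyclic} if this holds for both values of $r$.
\end{Def}

\begin{thm}\label{thm:dual}
The trivial system of any family $\cF$ is acyclic. For any acyclic system and any $Y\in\cP$, there are projective resolutions
\[
\Hom_\cH(-,\DD Y)\to\TT_Y,\qquad \Hom_\cH(-,\DD^2Y)\to E_Y,
\]
which are natural in $Y$.
\end{thm}

\begin{exa}
Let $S=\{s\}$ and $u_s=-1$, so that $\cH=K[x]/(x^2)$. Then $\DD\one$ is $\one\to\cH$, and $\DD^2\one$ is homotopy equivalent to $\one\to\cH\xrightarrow{x}\cH$. The latter gives the familiar resolution of the non-projective indecomposable injective module for the Auslander algebra $\End_\cH(\cH\oplus\one)$.
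\end{exa}

\subsection{The Coxeter complex}\label{sec:cox}
The results of this subsection are essentially those of \cite{LS05,Ca09}. The symbol $\simeq$ denotes homotopy equivalence.

\begin{lem}\label{lem:hom}
As complexes of $(\cH,\cH_I)$-bimodules, $C\simeq\cH\otimes_{\cH_I}C_I$. As complexes of $(\cH_I,\cH)$-bimodules, $C\simeq C_I\otimes_{\cH_I}\cH$.
\end{lem}
\begin{proof}
The anti-automorphism in (H3) exchanges the two claims, so we prove the first. The element $e_{J,w}=T_w^{-1}\otimes T_w$ of $\cH\otimes_{\cH_J}\cH$ depends only on the coset $W_Jw$. Put $A(w)=\{s\in S: l(sw)>l(w)\}$. By (H2), $C$ is the direct sum of the bimodules
\[
B_{J,w}=\cH e_{J,w}\cH_I\cong\cH\otimes_{\cH_{I\cap w^{-1}Jw}}\cH_I\qquad(w\in W^I,\ J\subseteq A(w)),
\]
where $e_{J,w}$ corresponds to $1\otimes1$.

The differential sends $e_{J,w}$ to $\sum_{s\notin J}\pm e_{J\cup\{s\},w}$. If $s\notin A(w)$, the shortest element of $W_{J\cup\{s\}}w$ is a proper suffix of $w$, and so it lies in $W^I$ and is shorter than $w$. Therefore the length of $w$ filters $C$ by subcomplexes. The filtration splits in each degree. Its subquotients are direct sums of the complexes $C(w)=\bigoplus_{J\subseteq A(w)}B_{J,w}$.

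Suppose that some $s\in A(w)$ has $w^{-1}sw\notin I$. Then every map $B_{J,w}\to B_{J\sqcup\{s\},w}$ is an isomorphism, so $C(w)$ is contractible. If there is no such $s$, then each $s\in S$ satisfies $l(sw)<l(w)$ or $sw\in wI$. In both cases $s$ is a left descent of $ww_I$, and so $ww_I=w_0$.

Thus every $C(w)$ is contractible, except possibly for the longest element $w=w_0w_I$ of $W^I$. For this element $A(w)=wIw^{-1}$, so $C(w)\cong\cH\otimes_{\cH_I}C_I$. (Changing the order on $I$ changes $C_I$ only by an isomorphism.) The projection $C\to C(w)$ splits in each degree and has contractible kernel. Hence it is a homotopy equivalence.
\end{proof}

\begin{cor}\label{cor:comm}
For bounded complexes $Y$ over $\cH$ and $Z$ over $\cH_I$, one has
\[
\Res_I\DD Y\simeq\DD_I\Res_IY,\qquad \DD\Ind_IZ\simeq\Ind_I\DD_IZ .
\]
\end{cor}
\begin{proof}
The first claim is $\Hom_\cH(C,Y)\simeq\Hom_\cH(\cH\otimes_{\cH_I}C_I,Y)$. For the second, (H1) gives
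\[
\DD\Ind_IZ\cong\Hom_{\cH_I}(C,Z)\simeq\Hom_{\cH_I}(C_I\otimes_{\cH_I}\cH,Z)\cong\Ind_I\DD_IZ.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:res}
For a module $Y$ there are natural quasi-isomorphisms $\DD Y\to{}^\theta Y$ and $\DD^2Y\to Y$.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:comm} with $I=\emptyset$, the homology of $\DD Y$ lies in degree $0$ and has dimension $\dim Y$. Define $\epsilon:\Hom_K(\cH,Y)\to Y$ by
\[
\epsilon(f)=\sum_{w}\theta(T_w^\vee)f(T_w)=\sum_w(-1)^{l(w)}T_w^{-1}f(T_w).
\]
The identity $\sum_wT_w^\vee\otimes T_wh=\sum_whT_w^\vee\otimes T_w$ shows that $\epsilon(hf)=\theta(h)\epsilon(f)$. If $f$ is $\cH_{\{s\}}$-linear, the terms for $w$ and $sw$ cancel. Since $\epsilon$ is onto, it induces an isomorphism $H_0(\DD Y)\cong{}^\theta Y$. The functors $\Ind_J\Res_J$ are exact, so $\DD$ preserves quasi-isomorphisms. This gives $\DD^2Y\to\DD({}^\theta Y)\to Y$.
\end{proof}

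\subsection{Acyclicity}
We first locate the terms of the complexes $\DD^rY$.

\begin{lem}\label{lem:where}
Let $r\in\{1,2\}$ and $Y\in\cP$.
\begin{enumerate}[(a)]
\item The term of $\DD^rY$ in degree $i$ lies in $\cP_{\lfloor i/r\rfloor}$.
\item Let $Y=\Ind_IN$ with $N\in\cN_I$. Then $\DD^rY$ is homotopy equivalent to a complex in degrees $0,\dots,r|I|$ whose top term is $Y$ and whose other terms lie in $\cP_{|I|-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $r=1$, part (a) follows from \eqref{eq:terms} and \eqref{eq:stable}. For $r=2$ the term is a sum of modules $\Ind_J\Res_J\Ind_L\Res_LY$ with $|J|+|L|=i$. These lie in $\cP_{\min(|J|,|L|)}$ by \eqref{eq:stable}. For (b), Corollary~\ref{cor:comm} gives $\DD^rY\simeq\Ind_I\DD_I^rN$. Now apply (a) to $W_I$ and the system $(\cN_J)_{J\subseteq I}$.
\end{proof}

\begin{prop}\label{prop:red}
If the system is $r$-acyclic, then $\Hom_\cH(X,\DD^rY)$ has no homology in positive degrees for all $X,Y\in\cP$.
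\end{prop}
\begin{proof}
We may assume that $X=M$ and $Y=\Ind_IN$ with $N\in\cN_I$. By Corollary~\ref{cor:comm} and (H1), the complex is homotopy equivalent to $\Hom_{\cH_I}(\Res_IX,\DD_I^rN)$. By (H2), $\Res_IX$ is a direct sum of modules $\Ind_L^IN'$ with $N'\in\cN_L$. Corollary~\ref{cor:comm} for $W_I$ gives
\[
\Hom_{\cH_I}(\Ind_L^IN',\DD_I^rN)\cong\Hom_{\cH_L}(N',\Res_L\DD_I^rN)\simeq\Hom_{\cH_L}(N',\DD_L^r\Res_LN).
\]
Since $\Res_LN$ is a direct sum of members of $\cN_L$, the claim follows.
\end{proof}

\begin{lem}\label{lem:triv}
For every $I$ and $r\in\{1,2\}$, the complex $\Hom_{\cH_I}(\one,\DD_I^r\one)$ has no homology in positive degrees.
\end{lem}
\begin{proof}
For $r=1$, the complex has one copy of $K$ for each $J\subseteq I$, by \eqref{eq:terms}. It is the augmented chain complex of a simplex. So it is exact if $I\ne\emptyset$, and it is $K$ in degree $0$ if $I=\emptyset$.

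For $r=2$, it is the total complex of a double complex whose $j$th column is
\[
\bigoplus_{J\subseteq I,\ |J|=j}\Hom_{\cH_J}(\one,\Res_J\DD_I\one)\simeq\bigoplus_{J\subseteq I,\ |J|=j}\Hom_{\cH_J}(\one,\DD_J\one).
\]
By the case $r=1$, all columns with $j>0$ are exact, and the column $j=0$ has homology only in degree $0$.
\end{proof}

\subsection{The proof}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Trivial systems are acyclic by Lemma~\ref{lem:triv}. Now take any acyclic system and $Y\in\cP$. By Lemma~\ref{lem:where}(a) and Proposition~\ref{prop:red}, the complex $\Hom_\cH(-,\DD^rY)$ is a projective resolution of its homology in degree $0$. For $r=1$ this homology is $\TT_Y$.

For $r=2$, let $Z_0$ and $Z_1$ be the terms of $\DD^2Y$ in degrees $0$ and $1$. Both are projective $\cH$-modules, by Lemma~\ref{lem:where}(a). The sequence $Z_1\to Z_0\to Y\to0$ is exact by Lemma~\ref{lem:res}. Apply $\Hom_\cH(-,X)^*$ and use (H1). This gives an exact sequence
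\begin{equation}\label{eq:pres}
\Hom_\cH(X,Z_1)\to\Hom_\cH(X,Z_0)\to\Hom_\cH(Y,X)^*\to0,
\end{equation}
natural in $X$ and $Y$. So the homology in degree $0$ is $E_Y$.
\end{proof}

%=============================================
\section{The Auslander--Gorenstein property}
%=============================================
\subsection{Definition}
Let $R$ be a Noetherian algebra. The \emph{grade} of a finitely generated module $F$ is the least $i$ with $\Ext^i_R(F,R)\ne0$. The algebra is \emph{Gorenstein} if it has finite injective dimension over itself on both sides. It is \emph{Auslander--Gorenstein} if, in addition, every submodule of $\Ext^i_R(F,R)$ has grade at least $i$, for all $i$ and all finitely generated left or right modules $F$. It is \emph{Auslander regular} if it also has finite global dimension.

For finite-dimensional $R$, the \emph{dominant dimension} is the least $i$ such that the $i$th term of the minimal injective resolution of $R$ is not projective. The \emph{finitistic dimension} is the supremum of the finite projective dimensions of finitely generated modules.

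\subsection{Grades and dimensions}
Write $G_r(Y)$ for the homology of $\Hom_\cH(-,\DD^rY)$ in degree $0$. Thus $G_1(Y)=\TT_Y$ and $G_2(Y)=E_Y$.

\begin{prop}\label{prop:est}
Suppose that the system is $r$-acyclic.
\begin{enumerate}[(a)]
\item If $Y\in\cP_j$, then $G_r(Y)$ has projective dimension at most $rj$.
\item If $F\ne0$, the least $i$ with $\Ext^i_\cS(G_r(M),F)\ne0$ is $r\cdot\rk F$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition~\ref{prop:red}, $\Hom_\cH(-,\DD^rY)$ is a projective resolution of $G_r(Y)$. So (a) follows from Lemma~\ref{lem:where}(b), and Yoneda's lemma gives
\[
\Ext^i_\cS(G_r(Y),F)=H^i\big(F(\DD^rY)\big).
\]
Let $j=\rk F$. By Lemma~\ref{lem:where}(a), the complex $F(\DD^rY)$ is zero in degrees below $rj$. Choose $Y=\Ind_IN$ with $N\in\cN_I$, $|I|=j$ and $F(Y)\ne0$. By Lemma~\ref{lem:where}(b), $F(\DD^rY)$ is then homotopy equivalent to $F(Y)$ placed in degree $rj$. This proves (b).
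\end{proof}

\begin{thm}\label{thm:AG}
For an acyclic system, $\cS$ is Auslander--Gorenstein and $\grade F=2\rk F$ for every module $F$. The self-injective dimension and the finitistic dimension equal $2\rho(\cN)$. The dominant dimension equals $2m(\cN)$.
\end{thm}
\begin{proof}
The duality $\circledast$ gives
\begin{equation}\label{eq:flip}
\Ext^i_\cS(F,P_Y)\cong\Ext^i_\cS(E_{Y^\circ},F^\circledast).
\end{equation}
So $\grade F=2\rk F$ by Proposition~\ref{prop:est}(b), and the same holds for left modules.

The left module $\Ext^i_\cS(F,\cS)$ is the functor $Y\mapsto\Ext^i_\cS(F,P_Y)$. By \eqref{eq:flip} and Proposition~\ref{prop:est}(a), it vanishes on $\cP_j$ whenever $2j<i$. The same is then true of each of its submodules. Each submodule therefore has rank at least $i/2$ and grade at least $i$. This is the Auslander condition.

Since $\cP=\cP_{\rho(\cN)}$, we also get $\Ext^i_\cS(F,\cS)=0$ for $i>2\rho(\cN)$. There is a simple module of rank $\rho(\cN)$, and its grade is $2\rho(\cN)$. So the self-injective dimension is $2\rho(\cN)$, on both sides. A module of finite projective dimension $i$ has $\Ext^i_\cS(F,\cS)\ne0$, and $E_M$ has projective dimension $2\rho(\cN)$. This gives the finitistic dimension.

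Finally, let $Y$ be indecomposable. If $Y\in\cP_0$, then $E_Y\cong P_Y$ by (H1). Otherwise the socle of $E_Y$ has positive rank, hence positive grade, so $E_Y$ is not projective. The dominant dimension is thus the least grade of a simple module of positive rank, which is $2m(\cN)$.
\end{proof}

Together with Lemma~\ref{lem:cusp}, this proves parts (a) and (b) of Theorem~\ref{thm:main}. When the global dimension of $\cS$ is finite, it equals $2\rho(\cN)$.

%=============================================
\section{Ringel duality and Schur functors}
%=============================================
In this section the system is acyclic, $\rho=\rho(\cN)$ and $m=m(\cN)$. Let $\TT$ be the bimodule $\TT_M(M)$.

\subsection{The tilting bimodule}
We use the following fact \cite{Ha91}. For a finite-dimensional Gorenstein algebra $\cS$, the functor $-\otimes^L_\cS\cS^*$ is an autoequivalence of the category of perfect complexes, and it is the Serre functor of that category. We identify this category with $K^b(\cP)$.

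\begin{thm}\label{thm:tilt}
One has $\TT\otimes^L_\cS\TT\cong\cS^*$ in the derived category of bimodules. The right module $\TT$ is tilting and cotilting, of projective dimension $\rho$. Moreover $\End_\cS(\TT)\cong\cS$ and $\TT^\circledast\cong\TT$.
\end{thm}
\begin{proof}
The complex of bimodules $B=\Hom_\cH(M,\DD M)$ resolves $\TT$, and its terms are projective right modules. For $Y\in\cP$, the map $f\otimes g\mapsto\DD(f)\circ g$ is a natural isomorphism
\[
\Hom_\cH(M,Y)\otimes_\cS B\to\Hom_\cH(M,\DD Y),
\]
because it is one for $Y=M$. Hence $-\otimes^L_\cS\TT$ is the functor $\DD$ on $K^b(\cP)$. By Theorem~\ref{thm:dual}, $B\otimes_\cS B\cong\Hom_\cH(M,\DD^2M)$ resolves the bimodule $\cS^*$. This proves the first claim.

So $\DD^2$ is the Serre functor of $K^b(\cP)$. As $\DD^2$ is an autoequivalence, so is $\DD$. It sends $\cS$ to $\TT$, which is therefore a tilting module with endomorphism algebra $\cS$. Its projective dimension is $\rho$ by Proposition~\ref{prop:est}.

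For $X,Y\in\cP$, Serre duality gives natural isomorphisms
\[
\TT_Y(X)^*=\Hom_{K^b}(X,\DD Y)^*\cong\Hom_{K^b}(\DD Y,\DD^2X)\cong\Hom_{K^b}(Y,\DD X)=\TT_X(Y).
\]
Transposing linear maps gives $\TT_X(Y)\cong\TT_{Y^\circ}(X^\circ)$. Hence $\TT_Y^\circledast\cong\TT_{Y^\circ}$, and so $\TT^\circledast\cong\TT$. The dual of a tilting module is cotilting.
\end{proof}

Let ${}^\perp\TT$ be the category of modules $F$ with $\Ext^i_\cS(F,\TT)=0$ for all $i>0$.

\begin{rmk}
Suppose that $\cS$ is quasi-hereditary and that $\circledast$ fixes the simple modules. By \cite{MO04}, $\Ext^{2t}_\cS(F,F^\circledast)\ne0$ if $t$ is the least length of a resolution of $F\neq0$ by modules with standard filtrations. It follows that $\TT$ is a characteristic tilting module, and that ${}^\perp\TT$ consists of the modules with a standard filtration. So Theorem~\ref{thm:tilt} extends Ringel self-duality, and the next theorem extends the notion of an $i$-faithful cover used in \cite[\S8]{LNX}.
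\end{rmk}

\subsection{Faithfulness}
The Schur functor sends $F$ to the $\cH$-module $F(\cH)$. It is exact, and its right adjoint is $\cG(Z)=\Hom_\cH(-,Z)$. It induces maps
\begin{equation}\label{eq:cmp}
\Ext^i_\cS(F',F)\to\Ext^i_\cH(F'(\cH),F(\cH)).
\end{equation}

\begin{thm}\label{thm:faith}
For every $F'$, the map \eqref{eq:cmp} is bijective if $F\in{}^\perp\TT$ and $i\le m-2$, and also if $F$ is projective and $i\le2m-2$. If $m<\infty$ and $F'=\cS$, it is not bijective for $(F,i)=(\TT,m-1)$ or for $(F,i)=(\cS,2m-1)$.
\end{thm}
\begin{proof}
Let $\delta(F)$ be the least $i$ such that $\Ext^i_\cS(F_0,F)\ne0$ for some simple module $F_0$ of positive rank. We first recall an argument of M\"uller \cite{Mu68}.

In degrees below $\delta(F)$, the terms of the minimal injective resolution of $F$ have the form $E_Z\cong\cG(Z)$, with $Z$ a projective, hence injective, $\cH$-module. By adjunction, \eqref{eq:cmp} is bijective for $i\le\delta(F)-2$. Conversely, suppose it is bijective for $F'=\cS$ and $0\le i\le c$, where $c\ge0$. Applying $\cG$ to an injective resolution $Z^\bullet$ of $F(\cH)$ gives an exact sequence
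\[
0\to F\to\cG(Z^0)\to\dots\to\cG(Z^{c+1}),
\]
so $\delta(F)\ge c+2$.

By Theorem~\ref{thm:AG}, $\delta(\cS)=2m$. Since $\Ext^i_\cS(F_0,\TT)\cong\Ext^i_\cS(\TT,F_0^\circledast)$, Proposition~\ref{prop:est}(b) gives $\delta(\TT)=m$. It remains to show that $\delta\ge m$ on ${}^\perp\TT$. As $\TT$ is cotilting, each $F\in{}^\perp\TT$ fits in an exact sequence $0\to F\to\TT'\to F_1\to0$ with $\TT'\in\add\TT$ and $F_1\in{}^\perp\TT$ \cite[\S5]{AR91}. Hence $\delta(F)\ge\min(m,\delta(F_1)+1)$, and iterating gives $\delta(F)\ge m$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Taking $F=F'=\cS$ gives a statement about Hecke algebras alone.

\begin{cor}\label{cor:van}
One has $\Ext^i_\cH(M,M)=0$ for $0<i<2m-1$. If $m<\infty$, then $\Ext^{2m-1}_\cH(M,M)\ne0$.
\end{cor}

%=============================================
\section{Type B results}\label{sec:B}
%=============================================
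\subsection{Dimension formulas}
Let $S=\{s_0,\dots,s_{d-1}\}$ be of type $\B_d$. After rescaling its generators, the Hecke algebra of \cite{LNX} is ours with $u_{s_0}=Q^{-2}$ and $u_{s_i}=u:=q^{-2}$ for $i\ge1$. We pass from right to left modules by (H3). The tensor space $V^{\otimes d}$, with $\dim V=n$, is a direct sum of modules $M_I$ \cite[\S2.5]{LNX}.

Assume that $\lfloor n/2\rfloor\ge d$. The sets $I$ that occur are all the subsets of $S$ if $n$ is odd, and all the subsets of $S\setminus\{s_0\}$ if $n$ is even. So Theorem~\ref{thm:main} applies to $S^\B_{Q,q}(n,d)=\End_\cH(V^{\otimes d})$.

Recall $\ell$ and $\sigma$ from \S\ref{sec:A}, with $\sigma(0)=0$. Let $k$ be the least $i\ge0$ with $Q^{-2}+q^{2i}=0$, or $\infty$ if there is none. Let $\mathcal A$ consist of $0$ and of the integers $1\le a\le d$ such that
\begin{equation}\label{eq:Bcusp}
Q^{-2}+q^{2(a-1)}=0,\qquad\text{or}\qquad k<\infty\ \text{ and }\ \ell\mid a.
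\end{equation}

\begin{thm}\label{thm:B}
Let $\lfloor n/2\rfloor\ge d$ and $Q,q\in K^\times$. Then Theorem~\ref{thm:main} holds for $S^\B_{Q,q}(n,d)$ with
\[
\rho=\begin{cases}d-\sigma(d)&\text{if $n$ is even},\\ d-\min_{a\in\mathcal A}\sigma(d-a)&\text{if $n$ is odd},\end{cases}
\qquad
m=\begin{cases}\ell-1&\text{if $n$ is even},\\ \min(\ell-1,k+1)&\text{if $n$ is odd}.\end{cases}
\]
In the formula for $m$, read $\ell$ as $\infty$ if $\ell>d$, and read $k$ as $\infty$ if $k\ge d$.
\end{thm}
\begin{proof}
A set is cuspidal if and only if its connected components are, and it suffices to test maximal proper subsets. For $\Sigma_a$ the indices to be tested are the Gaussian binomial coefficients $\binom ab_u$ with $0<b<a$. By the quantum Lucas theorem, they all vanish exactly when $a\in\{1,\ell,\ell p,\dots\}$.

The Poincar\'e polynomial of type $\B_a$ is $\prod_{i=0}^{a-1}(1+u+\dots+u^i)(1+Q^{-2}u^i)$. So the index of $\B_b\times\Sigma_{a-b}$ in $\B_a$ is
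\[
\binom ab_u\ \prod_{i=b}^{a-1}(1+Q^{-2}u^i)\qquad(0\le b<a).
\]
All of these vanish if $Q^{-2}+q^{2(a-1)}=0$. Suppose that $Q^{-2}+q^{2(a-1)}\ne0$. Vanishing for $b=a-1$ forces $\ell\mid a$, and vanishing for $b=0$ forces $k<\infty$. Conversely, under these two conditions $u\ne1$, so $u$ has order $\ell$. Then the binomial coefficient vanishes if $a-b<\ell$, and the product vanishes if $a-b\ge\ell$. Thus $\B_a$ is cuspidal exactly when \eqref{eq:Bcusp} holds.

The subgroup $\B_a\times\Sigma_{\mu_1}\times\dots\times\Sigma_{\mu_j}$, with $a+\mu_1+\dots+\mu_j=d$, has rank $d-j$. This gives $\rho$. The smallest parabolic subgroup with vanishing Poincar\'e polynomial is $\Sigma_\ell$ or $\B_{k+1}$, and this gives $m$.
\end{proof}

For even $n$ the two dimensions do not depend on $Q$, although quasi-heredity does. For odd $n$, if $q$ is not a root of unity and $k<d$, the self-injective and the dominant dimension both equal $2k+2$. In all cases the Schur functor is $1$-faithful on ${}^\perp\TT$ exactly when $m\ge3$. The bimodule $\cS^*$ of Theorem~\ref{thm:tilt} is the coordinate coalgebra $K[M^\B_{Q,q}(n)]_d$ of \cite[\S2.4]{LNX}.

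\subsection{Small rank}
Some hypothesis on $n$ is needed.

\begin{exa}
Take $n=d=2$, $Q=1$ and $q^2=-1$. Put $x=T_{s_1}+1$ and $y=T_{s_0}xT_{s_0}$. Then $T_{s_0}^2=1$, $x^2=y^2=0$ and $xy=yx$. The module $V^{\otimes2}\cong\cH/\cH x$ has a generator $v$ and a basis $v,\ yv,\ T_{s_0}v,\ xT_{s_0}v$. Its endomorphisms are spanned by the identity, $v\mapsto yv$ and $v\mapsto xT_{s_0}v$. Since $yT_{s_0}v=0$, all products of the last two are zero. Hence
\[
S^\B_{Q,q}(2,2)\cong K[X,Y]/(X,Y)^2,
\]
which is not Gorenstein. This algebra is not generated by one element either, so the expectation at the end of \cite[\S2.6]{LNX} fails at these parameters.
\end{exa}

%=============================================
\section{Variants of $q$-Schur algebras}\label{sec:var}
%=============================================
The table summarizes the results for the algebras treated in this paper.
\[
\begin{tabular}{|l|l|l|}
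\hline
Algebra & Property & Self-injective dimension\\
\hline
$q$-Schur algebra, $W$ finite & Auslander--Gorenstein & $2\rho$\\
$(Q,q)$-Schur algebra & Auslander regular & $2\rho(\cN)$\\
$q$-Schur superalgebra of large rank & Auslander--Gorenstein & $d-\sigma(d)$\\
$q$-Schur algebra, $W$ affine & Gorenstein & at most $2|S|-2$\\
\hline
\end{tabular}
\]

\subsection{Cyclotomic Schur algebras}
Let $W$ be of type $\B_d$. For $I\subseteq S$ put $I^+=I\setminus\{s_0\}$. There is a retraction $\cH_I\to\cH_{I^+}$, which sends $T_{s_0}$ to $u_{s_0}$ if $s_0\in I$. Let $\cN_I$ consist of the pull-backs of the modules $\Ind_L^{I^+}\one$, for $L\subseteq I^+$. This is a system, by (H2) and because $s_0$ is conjugate to no other element of $S$.

Consider the Dipper--James element $u_a^+$ of the Hecke algebra of type $\B_a$ \cite[\S3.2]{LNX}. It is central there, and it generates the pull-back of the regular module for the Hecke algebra of $\Sigma_a$. So the modules $\Ind_IN$ are, up to isomorphism, the permutation modules of \cite{DJM98a} attached to bipartitions of $d$. Hence $\cS$ is Morita equivalent to the $(Q,q)$-Schur algebra.

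\begin{thm}
This system is acyclic. Consequently the $(Q,q)$-Schur algebra is Auslander regular over every field and at all nonzero parameters, and its Serre functor is $\DD^2$.
\end{thm}
\begin{proof}
Let $N,N'\in\cN_I$. If $s_0\notin I$, they are permutation modules, and Proposition~\ref{prop:red} for the trivial system of $W_I$ applies.

Let $s_0\in I$. Then $T_{s_0}$ acts on $N$ and on $N'$ by the same scalar. So $\Hom_{\cH_J}(N',N)$ does not change when $s_0$ is added to $J$, and $\Hom_{\cH_I}(N',\DD_IN)$ is exact. The complex $\Hom_{\cH_I}(N',\DD_I^2N)$ is built from the columns
\[
\Hom_{\cH_J}(N',\Res_J\DD_IN)\simeq\Hom_{\cH_J}(N',\DD_J\Res_JN)\qquad(J\subseteq I).
\]
Those with $s_0\in J$ are exact, by what was just shown. The others form the subcomplex
\[
\Hom_{\cH_{I^+}}(N',\DD_{I^+}\Res_{I^+}\DD_IN)\simeq\Hom_{\cH_{I^+}}(N',\DD_{I^+}^2\Res_{I^+}N),
\]
which has no homology in positive degrees by the first case.

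Now apply Theorems~\ref{thm:AG} and~\ref{thm:tilt}. The global dimension is finite because the algebra is quasi-hereditary \cite{DJM98b}.
\end{proof}

The Ringel dual of this algebra was determined earlier by Mathas \cite{Ma03}.

\subsection{Schur superalgebras}
Let $W$ be any finite Coxeter group, and assume that $u_s\ne-1$ for all $s$. Let $\cN_I$ consist of all one-dimensional $\cH_I$-modules. For $W=\Sigma_d$ the modules $\Ind_IN$ are the signed permutation modules. In that case $\cS$ is Morita equivalent to the $q$-Schur superalgebra $S_q(a|b,d)$ for $a,b\ge d$ \cite{Do01,DR11}. Here one application of $\DD$ already resolves the injective modules.

\begin{thm}
For this system, $\cS$ is Auslander--Gorenstein and $\grade F=\rk F$. Its self-injective dimension is $\rho(\cN)$ and its dominant dimension is $m(\cN)$. For $W=\Sigma_d$ and $3\le\ell\le d$, these numbers are $d-\sigma(d)$ and $\ell-1$.
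\end{thm}
\begin{proof}
For $N,N'\in\cN_I$, the complex $\Hom_{\cH_I}(N',\DD_IN)$ is the augmented chain complex of the simplex on $\{s\in I: T_s\text{ acts equally on }N\text{ and }N'\}$. So the system is $1$-acyclic.

Twisting by $\theta$ preserves each $\cP_j$. The algebras $\cH_{\{s\}}$ are semisimple, so the resolution $\DD({}^\theta Y)\to Y$ of Lemma~\ref{lem:res} has projective terms in degrees $0$ and $1$. As in \eqref{eq:pres}, we get $E_Y\cong G_1({}^\theta Y)$. The proof of Theorem~\ref{thm:AG} now applies, using Proposition~\ref{prop:est} with $r=1$ in place of $r=2$.

Let $W=\Sigma_d$. Applying $\theta$ on some of the components of $I$ turns any $N\in\cN_I$ into $\one$. So $N$ is a summand of $\Ind_J^IN'$, with $N'\in\cN_J$, exactly when $N'=\Res_JN$ and $[I:J]\ne0$. The proof of Lemma~\ref{lem:cusp} then gives the same values of $\rho(\cN)$ and $m(\cN)$ as for the trivial system.
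\end{proof}

\subsection{Infinite Coxeter groups}\label{sec:inf}
Now let $(W,S)$ be any Coxeter system with $S$ finite, and allow infinite-dimensional modules. Property (H2) remains valid. Let $M$ be the sum of the $M_I$ over all $I$ with $W_I$ finite, and put $\cS=\End_\cH(M)$.

\begin{thm}
Every projective $\cS$-module has injective dimension at most $2|S|$. If $W$ is infinite, the bound is $2|S|-2$.
\end{thm}
\begin{proof}
Put $x_I=\sum_{w\in W_I}T_w$. Then $M_I\cong\cH x_I$ and $\Hom_\cH(M_I,M_J)=x_I\cH\cap\cH x_J$. So $T_w\mapsto T_{w^{-1}}$ induces an anti-automorphism of $\cS$, and it suffices to treat right modules. For finite $W$ the claim follows from Theorem~\ref{thm:AG}. We take $W$ infinite and use induction on $|S|$.

Let $W_I$ be finite. In the proof of Lemma~\ref{lem:hom} every $C(w)$ is now contractible, because $W$ has no longest element. As $M$ is finitely generated, the complex of bimodules $\Hom_\cH(M,C\otimes_\cH M)$ is exact. Its terms are sums of the bimodules
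\[
B_J=\Hom_\cH(M,\cH\otimes_{\cH_J}M),\qquad\text{with }B_S=\cS.
\]

For $J\subsetneq S$, let $M^J$ and $\cS_J$ be the analogues of $M$ and $\cS$ for $W_J$. Put
\[
X_J=\Hom_\cH(M,\Ind_JM^J),\qquad X'_J=\Hom_\cH(\Ind_JM^J,M)\cong\Hom_{\cH_J}(M^J,\Res_JM).
\]
Since $\Ind_JM^J\in\add M$, these are mutually dual finitely generated projective $\cS$-modules. By (H2), $\Res_JM$ is a direct sum of summands of $M^J$. So $X'_J$ is a projective right $\cS_J$-module, and $B_J\cong X'_J\otimes_{\cS_J}X_J$. Next, (H2) together with (H1) for the finite group $W_I$ gives
\[
\Hom_\cH(M_I,\Ind_JZ)\cong\bigoplus_{w\in{}^IW^J}\Hom_{\cH_J}(\Ind^J_{J\cap w^{-1}Iw}\one,Z),
\]
naturally in $Z$. Hence $X_J$ is a projective left $\cS_J$-module, and $B_J$ is a projective left $\cS$-module.

The bounded exact complex above therefore splits as a complex of left modules. Tensoring it with a right module $F$ gives a resolution of $F$ with $F\otimes_\cS B_J$ in degree $|S|-1-|J|$, for $J\subsetneq S$. If $P$ is projective, then
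\[
\Ext^i_\cS(F\otimes_\cS B_J,P)\cong\Ext^i_{\cS_J}(F\otimes_\cS X'_J,\ P\otimes_\cS X'_J).
\]
The module $P\otimes_\cS X'_J$ is projective over $\cS_J$, so by induction this group vanishes for $i>2|J|$. Hence $\Ext^i_\cS(F,P)=0$ for $i>2|S|-2$.
\end{proof}

If $W$ is an affine Weyl group, then $\cH$ is a finite module over a finitely generated central subalgebra \cite{Vi06}, and so is $\cS$. Thus $\cS$ is Noetherian, and the theorem says that it is Gorenstein at all nonzero parameters.

\end{document}
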